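# Convex eigensets of linear switching systems: a realizability criterion and the sharp vertex bound in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protasov proved that every convex polygon with at most five vertices is, after a translation, an eigenset of an irreducible switching system, and that some hexagon is not. We find the sharp bound in every dimension: for $d\ge3$ it is $d+2$ vertices. We give a necessary and sufficient condition for any convex body to be such an eigenset, with an elementary form for all polygons. We also characterize the bodies that are eigensets for every interior position of the origin. In the plane these are the triangles, the parallelograms, and an explicit infinite-dimensional class of ovals. That class contains all ellipses, which corrects a statement in Protasov's paper.

## 1. Introduction

Let $d\ge2$. A *system* is a nonempty compact convex set $\mathcal A$ of real $d\times d$ matrices. Its trajectories solve $\dot x=A(t)x$, where $A(\cdot)$ is measurable with values in $\mathcal A$. It is *irreducible* if its matrices have no common nontrivial invariant subspace.

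Let $M_t$ be the set of points reachable from $M$ in time $t$. A compact set $M\neq\{0\}$ is an *eigenset* if, for some $\alpha$, we have $M_t=e^{\alpha t}M$ for all $t\ge0$. Replacing $\mathcal A$ by $\mathcal A-\alpha I$, we normalize to $\alpha=0$.

As in [1], a convex body $M$ is *realizable* if $M_t=M$ for all $t\ge 0$, for some irreducible system with $0\notin\mathcal A$. The exclusion of $0$ is the standing convention of [1]. Without it, every invariant set would be an eigenset. The body has a *realizable copy* if $M-o$ is realizable for some point $o$. We call it *universal* if $M-o$ is realizable for every $o\in\operatorname{int}M$.

Let $N(x)$ be the cone of outer normals at $x\in\partial M$. A point $o\in M$ is *admissible* if it is an interior point or $N(o)$ has nonempty interior.

### Previous results

Viscovini [2] introduced eigensets and proved that they exist for accessible bilinear systems. Protasov [1] proved existence in general and began the study of realizability. To my knowledge, his results are the best available:

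* If $M-o$ is realizable, then $o$ is admissible [1, Theorem 6].
* Bodies symmetric about the origin are realizable. Simplices, parallelepipeds, and ellipsoids of dimension at least three are universal [1, Theorems 8–10].
* Every convex $n$-gon with $n\le5$ has a realizable copy, and some hexagon has none [1, Theorem 11].

Problem 1 of [1] asks for a characterization of the realizable convex sets, and of the universal ones.

### New results

**Theorem 1.** *Let $d\ge3$.*

(a) *Every $d$-polytope with at most $d+2$ vertices has a realizable copy.*

(b) *For every $n\ge d+3$ there is a $d$-polytope with $n$ vertices that has no realizable copy, and neither does any convex body sufficiently close to it in the Hausdorff metric.*

*For $d=2$, statement (b) holds for every $n\ge6$.*

Thus the plane is the only dimension in which $d+3$ vertices guarantee a realizable copy.

An affine vector field $V(y)=Ay+b$ is *inward* for $M$ if
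$$\langle\nu,V(x)\rangle\le0\qquad\text{for all }x\in\partial M,\ \nu\in N(x).$$
It is *tangent at $x$* if $\langle\nu,V(x)\rangle=0$ for all $\nu\in N(x)$. Let $\Omega(M)$ be the set of $o\in M$ with the following property: for every $x\in\partial M$, some nonzero inward affine field vanishes at $o$ and is tangent at $x$.

**Theorem 2.** *For a convex body $M$, the translate $M-o$ is realizable if and only if $o$ is admissible and $o\in\Omega(M)$. A point $o\in M$ belongs to $\Omega(M)$ if and only if none of the matrices*
$$\nu(x-o)^T,\qquad x\in\partial M,\ \nu\in N(x),$$
*is interior to the convex cone that these matrices generate.*

A *retraction* of $M$ is an affine map $P\ne\mathrm{id}$ with $P^2=P$ and $PM\subset M$. For a side $e$ of a planar convex body, let $e^*$ be the set of its points farthest from the line of $e$. Put $T_e=\operatorname{conv}(e\cup e^*)$.

**Theorem 3.** (a) *For a polytope $M$ and $o\in M$, we have $o\in\Omega(M)$ if and only if every nonempty proper face $F$ admits a retraction $P$ with $Po=o$ and $PF\subset F$.*

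(b) *For a polygon, $\Omega(M)=\bigcap_eT_e$. A polygon has a realizable copy if and only if every three of the sets $T_e$ have a common point.*

**Theorem 4.** *A convex body $M\subset\mathbb R^d$ is universal if and only if $\partial M\subset\Omega(M)$.*

In the plane this condition can be made explicit. An *oval* is a planar convex body with $C^2$ boundary of positive curvature. For distinct boundary points $x,z$, let $\rho(x)$ be the radius of curvature at $x$, let $\delta(x,z)$ be the distance from $x$ to the tangent at $z$, and let $\theta$ be the angle between the two tangents. Put
$$\Psi_z(x)=\frac{\rho(x)\,\delta(z,x)\sin^2\theta}{\delta(x,z)^2}.$$
Let $z^*$ be the other boundary point whose tangent is parallel to that at $z$.

**Theorem 5.** *The universal planar convex bodies are exactly the triangles, the parallelograms, and the ovals such that, for every $z$, the function $\Psi_z$ is nonincreasing along both open arcs from $z$ to $z^*$.*

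*These include all ellipses, and all ovals whose radius of curvature, as a function of the tangent angle, is sufficiently $C^2$-close to $1$.*

This contradicts [1, Proposition 7] and the planar part of [1, Theorem 10], which assert that an off-centre ellipse is not realizable. Section 7 gives explicit matrices realizing an off-centre disc, independently of the rest of the paper.

For $d\ge3$, Theorem 4 gives a criterion rather than a list; see the remark in Section 5. The fields $P-\mathrm{id}$ used below are Protasov's "compressions". From [1] we use only Theorem 6 and the fact that triangles and quadrilaterals have realizable copies.

## 2. The general criterion

An affine field is inward if and only if its forward flow maps $M$ into itself (Nagumo's condition). Moreover, $M$ remains invariant under switching within a bounded set of inward fields. Indeed, let $\nu(t)$ be the difference between a solution and its nearest point in $M$. Then $\frac12\frac d{dt}|\nu|^2\le\|A(t)\||\nu|^2$ almost everywhere, and Gronwall's inequality applies.

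Comparing volumes shows that an inward field has $\operatorname{tr}A\le0$. If $\operatorname{tr}A=0$, its flow maps $M$ onto $M$.

We use the viability theorem [3], [4, Chapter 4] in the following form. Let $\Phi$ be an upper semicontinuous map on $M$ with nonempty compact convex values. If each $\Phi(x)$ meets the tangent cone of $M$ at $x$, then every point of $M$ starts a solution of $\dot x\in\Phi(x)$ that stays in $M$ for all $t\ge0$.

**Proof of Theorem 2.** Take $o=0$.

*Necessity.* Suppose $\mathcal A$ realizes $M$. The origin is admissible by [1, Theorem 6], and every $A\in\mathcal A$ is inward. Given $x\in\partial M$, choose a trajectory $y:[-1,0]\to M$ with $y(0)=x$. As $h\downarrow0$,
$$\frac{x-y(-h)}h=A_hx+O(h),\qquad A_h=\frac1h\int_{-h}^0A(t)\,dt\in\mathcal A.$$
The left side has nonnegative scalar product with every $\nu\in N(x)$. Any limit point $A\in\mathcal A$ of the $A_h$ therefore satisfies $\langle\nu,Ax\rangle\ge0$. Since $A$ is inward, it is tangent at $x$. It is nonzero because $0\notin\mathcal A$.

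*Sufficiency.* Let $W$ be the closed convex cone of inward matrices. It contains $T-I$ whenever $TM\subset M$, and in particular it contains $-I$. If $0\in\operatorname{int}M$, every small $T$ has this property. If $N(0)$ has interior, so does $T=p\ell^T$ for $p\in M$ and small $\ell\in-N(0)$. In both cases $W$ spans the space of matrices. Hence $W$ has interior points, and these have negative trace.

Suppose some nonzero $A_0\in W$ has trace zero. Let $\mathcal A$ be the convex hull of $A_0$ and a basis of the matrix space chosen in $\operatorname{int}W$. This system is irreducible, and considering traces gives $0\notin\mathcal A$. Since $e^{tA_0}M=M$, it realizes $M$.

Otherwise put $\mathcal A=\{A\in W:\operatorname{tr}A=-1\}$. This is a compact convex base of $W$, so it is irreducible. As $0\in\Omega(M)$, for each $x\in M$ the set $\Phi(x)=-\mathcal Ax$ meets the tangent cone at $x$. The viability theorem gives a solution of $\dot y\in-\mathcal Ay$ that starts at $x$ and stays in $M$. By Filippov's measurable selection lemma [5], $\dot y=-A(t)y$ for a measurable $A(t)\in\mathcal A$. Reversing time gives $x\in M_t$ for all $t$. Thus $M_t=M$.

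*The matrix condition.* Let $K$ be the convex cone generated by the matrices $\nu x^T$. The number $\langle\nu,Ax\rangle$ is the Frobenius product of $A$ and $\nu x^T$, so $W$ is the polar cone of $K$. Hence $\nu x^T\notin\operatorname{int}K$ if and only if $\langle\nu,Ax\rangle=0$ for some nonzero $A\in W$. Tangency at $x$ gives this equality for all $\nu\in N(x)$. Conversely, equality for one $\nu\in\operatorname{relint}N(x)$ gives tangency. ∎

**Lemma 6.** *If convex bodies $M_k$ converge to a convex body $M$, and $o_k\in\Omega(M_k)$ converge to $o$, then $o\in\Omega(M)$. In particular, $\Omega(M)$ is closed, and the condition $\Omega(M)=\varnothing$ is open in the Hausdorff metric.*

**Proof.** Fix $x\in\partial M$ and a nonzero $\nu\in\operatorname{relint}N(x)$. Let $x_k$ be the point of $M_k$ nearest to $x+\nu$. Then $x_k\to x$, and the vectors $\nu_k=x+\nu-x_k$ are outer normals at $x_k$ tending to $\nu$.

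Choose inward fields $V_k$ for $M_k$, of norm one, vanishing at $o_k$ and tangent at $x_k$. A subsequence converges to some $V\ne0$. The flows converge too, so $V$ is inward for $M$. Finally $V(o)=0$ and $\langle\nu,V(x)\rangle=0$, so $V$ is tangent at $x$. ∎

## 3. Polytopes and polygons

In this section $F$ is either a nonempty proper face of a polytope, or a side or corner of a planar convex body. A side means a maximal boundary segment. In all these cases $F=M\cap\operatorname{aff}F$, and $N(x)^\perp$ is the direction space of $\operatorname{aff}F$ for $x\in\operatorname{relint}F$.

**Lemma 7.** *Let $o\in M$ and $x\in\operatorname{relint}F$. A nonzero inward field vanishing at $o$ and tangent at $x$ exists if and only if there is a retraction $P$ with $Po=o$ and $PF\subset F$.*

*If $d=2$ and $o\notin F$, this holds if and only if $o$ lies on a chord $[p,p']$, with $p\in F$, such that $F$ and $p'$ lie on distinct parallel supporting lines.*

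**Proof.** Given $P$, use the field $P-\mathrm{id}$.

Conversely, take $o=0$ and let $A$ be such a field. For $\nu\in N(x)$, the function $\langle\nu,Ay\rangle$ is nonpositive on $F$ and vanishes at $x$. It therefore vanishes on $\operatorname{aff}F$. So the flow preserves $\operatorname{aff}F$ and maps $F$ into itself. The semigroup $e^{tA}$, $t\ge0$, is bounded. By the Jordan form, the limit
$$P=\lim_{T\to\infty}\frac1T\int_0^Te^{tA}\,dt$$
exists and is a projection onto $\ker A\ne\mathbb R^d$. Convexity gives $PM\subset M$ and $PF\subset F$.

Now let $d=2$ and $o\notin F$. The range of $P$ is a line through $o$. It meets $F$ in a single point $p$, which is an endpoint of the chord $PM=[p,p']$. The required supporting lines are $P^{-1}(p)$ and $P^{-1}(p')$. Conversely, given such a chord, project onto its line parallel to the supporting lines. ∎

If $o\in F$, the constant map to $o$ is a suitable retraction. Thus for a side $e$ the condition of Lemma 7 says exactly that $o\in T_e$.

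**Proof of Theorem 3.** Part (a) follows from Lemma 7.

For the equality in (b), we must show that the side conditions imply the vertex conditions. Let $o\in\bigcap_eT_e$ and let $v\ne o$ be a vertex. Choose affine coordinates with $v=0$ and with the adjacent sides $e_1,e_2$ on the positive horizontal and vertical axes. Then $e_1^*$ is the top face and $e_2^*$ is the rightmost face. Let $a$ be the left end of $e_1^*$ and $b$ the lower end of $e_2^*$.

Since $o\in T_{e_1}$, its polar angle is at most that of $a$. Since $o\in T_{e_2}$, it is at least that of $b$. So the ray from $v$ through $o$ leaves $M$ at a point $p'$ on the counterclockwise arc from $b$ to $a$. Such a point has a nonzero outer normal $\nu$ in the closed positive quadrant. As $-\nu\in N(v)$, Lemma 7 applies. Hence $\Omega(M)=\bigcap_eT_e$.

If this intersection contains an admissible point, there is a realizable copy. Suppose it contains a nonadmissible point, that is, a relative interior point of a side $e_0$. Then both ends of $e_0$ lie in $e\cup e^*$ for every side $e$. Every side disjoint from $e_0$ is therefore parallel to it. So $M$ has at most four sides, and it has a realizable copy by [1, Theorem 11].

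Thus a realizable copy exists exactly when $\bigcap_eT_e\ne\varnothing$. Helly's theorem finishes the proof. ∎

## 4. The sharp vertex bound

### 4.1. Proof of Theorem 1(a)

We apply Theorems 2 and 3(a).

Suppose $M$ is a pyramid, and let $o$ be its apex, which is admissible. For a face containing $o$, use the constant map. For a face $F$ in the base, project parallel to the base onto a line joining $o$ to a point of $F$.

Otherwise $M$ has $d+2$ vertices, and their unique affine dependence has no zero coefficient. Write it as
$$\sum_{b\in J_1}\lambda_bv_b=\sum_{b\in J_2}\lambda_bv_b=:o,$$
where $J_1,J_2$ partition the vertices and both sides are convex combinations with positive coefficients. Then $o\in\operatorname{int}M$. Since $d+2\ge5$, we may assume $|J_1|\ge3$.

Given a face $F$, choose distinct $i,j\in J_1$ such that $v_i,v_j$ are both in $F$ or both outside $F$. Send both vertices to $(\lambda_iv_i+\lambda_jv_j)/(\lambda_i+\lambda_j)$, and fix all other vertices. This assignment respects the affine dependence, so it extends to an affine map $P$. This map is a retraction with $Po=o$ and $PF\subset F$. ∎

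### 4.2. Retractions of polytopes with $d+3$ vertices

We use Gale transforms [6, §5.4]. Let $(g_b)_{b\in J}$ be $d+3$ pairwise linearly independent vectors in $\mathbb R^2$ with sum zero. There are points $v_b$ affinely spanning $\mathbb R^d$ with these two properties:

* Their affine dependences are exactly the vectors $(\langle h,g_b\rangle)_{b\in J}$, $h\in\mathbb R^2$.
* Numbers $m_b$ are the values at the $v_b$ of an affine function if and only if $\sum m_bg_b=0$.

Let $M=\operatorname{conv}\{v_b\}$. Fix $o\in M$ and a convex representation $o=\sum\lambda_b^0v_b$. All affine representations of $o$ have coefficients $\lambda_b(h)=\lambda_b^0+\langle h,g_b\rangle$. Put
$$\Pi=\{h:\lambda_b(h)\ge0\text{ for all }b\},\qquad L_b=\{h:\lambda_b(h)=0\}.$$
For $b\ne c$, the lines $L_b$ and $L_c$ meet in a single point $p_{bc}$. Note that $p_{bc}\in\Pi$ if and only if $o$ is a convex combination of the points other than $v_b,v_c$.

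**Lemma 8.** *Let $o\in\Omega(M)$. Suppose $m_ig_i+m_jg_j+m_kg_k=0$, where the coefficients are positive and distinct, and $m_i$ is the largest. Then one of the following holds.*

**(A)** *$p_{jk}\in\Pi$.*

**(B)** *There are $a\in\{j,k\}$ and a partition of $J\setminus\{a\}$ into classes such that:*

1. *The two indices of $\{i,j,k\}\setminus\{a\}$ form singleton classes, and the vectors of each class lie on one side of the line $\mathbb Rg_a$.*
2. *The sums of the vectors in the classes all lie in one closed half-plane bounded by a line through $0$.*
3. *If $b,c$ belong to the same class, then $p_{ab}=p_{ac}$.*

**Proof.** The relation defines an affine function $m\ge0$ on $M$. It vanishes at the other $d$ points, which are affinely independent and span a facet $F$. If $o\in F$, then (A) holds. Assume $o\notin F$.

Take a retraction with $Po=o$ and $PF\subset F$. The functions $m\circ P$ and $m$ vanish on $F$ and agree at $o$, so $m\circ P=m$. Let $r_s$ be the vertices of the polytope $R=PM$, which contains $o$. Since $v_i$ is the unique maximizer of $m$ on $M$, it is fixed by $P$ and is one of the $r_s$.

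*Case 1: $R$ is a simplex.* Let $f_s$ be its barycentric coordinates. Then
$$m=\sum_s m(r_s)\,f_s\circ P.$$
Each $f_s\circ P$ is nonnegative on $M$. If $m(r_s)>0$, it must vanish on $F$, so it is proportional to $m$. The functions $f_s\circ P$ are linearly independent, so only one $s$ has $m(r_s)>0$. Hence $R\subset\operatorname{conv}(F\cup\{v_i\})$, and (A) holds.

*Case 2: $R$ is not a simplex.* Define the disjoint classes $C_s=\{b:Pv_b=r_s\}$, and put $G_s=\sum_{b\in C_s}g_b$. The set $M\cap P^{-1}(r_s)$ is a face of $M$ containing $r_s$. So we can write
$$r_s=\sum_{b\in C_s}w_bv_b,\qquad w_b\ge0,\quad\sum_{b\in C_s}w_b=1.$$
An affine dependence $(c_s)$ of the $r_s$ lifts to one of the $v_b$, with coefficient $c_sw_b$ for $b\in C_s$ and zero outside the classes. This lifting is linear and injective.

Suppose it were onto. Then every index would belong to a class, and $g_b=w_bG_s$ for $b\in C_s$. Pairwise independence would force all classes to be singletons. This gives $P=\mathrm{id}$, which is excluded.

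So the dependences of the $r_s$ are the multiples of one nonzero vector $(c_s)$. Let $h_0\ne0$ represent its lift. At most one $g_b$ is orthogonal to $h_0$, so at most one index $a$ lies outside the classes. Write $Pv_a=\sum t_sr_s$ as a convex combination. If there is no such $a$, read $t_sg_a=0$ below.

Applying $P$ to the dependence represented by any $h$ shows that $(\langle h,G_s+t_sg_a\rangle)_s$ is a multiple of $(c_s)$. The multiplier is linear in $h$. Hence there is $\eta\in\mathbb R^2$ with
$$G_s+t_sg_a=c_s\eta\qquad\text{for all }s.\tag{1}$$

The values $m(v_b)$ are constant on each class. So each of $i,j,k$ that lies in a class forms a singleton. Suppose $a$ does not exist, or $a\notin\{i,j,k\}$. In the latter case $m(Pv_a)=0$, so $t_s=0$ for these three singletons. In either case (1) makes $g_i$ and $g_j$ parallel, which is impossible. Also $a\ne i$, because $v_i$ is a vertex of $R$. Therefore $a\in\{j,k\}$.

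Now $h_0\perp g_a$, and for $b\in C_s$ the nonzero number $\langle h_0,g_b\rangle=c_sw_b$ has the sign of $c_s$. This proves (B1). By (1), all $G_s$ lie in $\mathbb R\eta-\mathbb R_+g_a$, which proves (B2).

Finally, write $o=\sum\mu_sr_s$ as a convex combination. This gives $h_1\in L_a$ with $\lambda_b(h_1)=\mu_sw_b$ for $b\in C_s$. Along $L_a=h_1+\mathbb Rh_0$,
$$\lambda_b(h_1+\tau h_0)=(\mu_s+\tau c_s)w_b.$$
For all $b\in C_s$ this vanishes at $\tau=-\mu_s/c_s$, which proves (B3). ∎

### 4.3. A polytope with $d+3$ vertices and $\Omega(M)=\varnothing$

Let $d\ge3$, and put
$$r=d-1,\qquad\kappa=1+\frac1{4r},\qquad D=r+\frac12-\kappa.$$
Since $r\ge2$, we have $1<\kappa<D<r+\frac12$. Let $J=\{1,2,3,4\}\sqcup X$ with $|X|=r$. Define
$$g_1=(1,0),\quad g_2=(\kappa,r+\tfrac12),\quad g_3=(-\kappa,\tfrac12),\quad g_4=(-1,-1),\quad g_x=(\varepsilon_x,-1)\ \ (x\in X).$$
The numbers $\varepsilon_x$ are distinct, have sum zero, and are sufficiently small. These $d+3$ vectors are pairwise independent and sum to zero.

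With $g=(0,-1)$ we have the following positive relations.

| Triple | Relation | Index of largest coefficient |
|---|---|---|
| $1,2,4$ | $Dg_1+g_2+(r+\frac12)g_4=0$ | $4$ |
| $1,3,4$ | $(2\kappa+1)g_1+2g_3+g_4=0$ | $1$ |
| $1,3,x$ | $\kappa g_1+g_3+\frac12g=0$ | $1$ |
| $2,4,x$ | $g_2+\kappa g_4+Dg=0$ | $x$ |

Replacing $g$ by $g_x$ changes the coefficients slightly and preserves their strict order. So the hypothesis of Lemma 8 on the coefficients holds for all these triples.

For each $b\in J$, one of the triples avoids $b$ and positively spans the plane. Hence there is a relation with positive coefficients exactly on $J\setminus\{b\}$. This shows that the $v_b$ are $d+3$ distinct vertices of $M$.

Suppose $o\in\Omega(M)$. We first restrict alternative (B). The line $\mathbb Rg_a$ separates the other indices as follows, where $X_+,X_-$ partition $X\setminus\{x\}$.

| $a$ | One side | Other side |
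|---|---|---|
| $1$ | $\{2,3\}$ | $\{4\}\cup X$ |
| $2$ | $\{3,4\}$ | $\{1\}\cup X$ |
| $3$ | $\{1,2\}$ | $\{4\}\cup X$ |
| $4$ | $\{2,3\}$ | $\{1\}\cup X$ |
| $x$ | $\{1,2\}\cup X_+$ | $\{3,4\}\cup X_-$ |

By (B1), each set in the third column of the next table is a union of classes. In the sixth row, $t$ is the size of $X_-$.

| Triple | $a$ | Unions of classes | Their sums as $\varepsilon\to0$ |
|---|---|---|---|
| $1,2,4$ | $1$ | $\{2\},\{4\},X$ | $g_2,\ g_4,\ rg$ |
| $1,2,4$ | $2$ | $\{1\},\{3\},X$ | $g_1,\ g_3,\ rg$ |
| $1,3,4$ | $3$ | $\{2\},\{4\},X$ | $g_2,\ g_4,\ rg$ |
| $1,3,4$ | $4$ | $\{1\},\{3\},X$ | $g_1,\ g_3,\ rg$ |
| $1,3,x$ | $3$ | $\{2\},\{x\},\{4\}\cup(X\setminus\{x\})$ | $g_2,\ g,\ g_4+(r-1)g$ |
| $1,3,x$ | $x$ | $\{1\},\{3\},\{4\}\cup X_-$ | $g_1,\ g_3,\ g_4+tg$ |
| $2,4,x$ | $4$ | $\{2\},\{3\},\{x\}$ | $g_2,\ g_3,\ g$ |

In every row the three sums positively span the plane. For the first four rows, use the relations already listed. For the sixth, add $2t$ times the third relation to the second. For the fifth and seventh, use
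$$g_2+\tfrac14g+\kappa\bigl(g_4+(r-1)g\bigr)=0,\qquad g_2+g_3+(r+1)g=0.$$
Positive spanning persists for small $\varepsilon_x$, so every row contradicts (B2).

Thus (A) holds for the first three types of triple:
$$p_{12}\in\Pi,\qquad p_{34}\in\Pi,\qquad p_{3x}\in\Pi\quad(x\in X).\tag{2}$$
For the triples $2,4,x$, alternative (B) can occur only with $a=2$.

We use one observation twice. *If $g_b,g_c$ lie on the same side of $\mathbb Rg_a$ and $p_{ab},p_{ac}\in\Pi$, then $p_{ab}=p_{ac}$.* Indeed, $\lambda_b$ and $\lambda_c$ increase strictly in the same direction along $L_a$. Both points are therefore the first point of $\Pi\cap L_a$ in that direction.

By (2), the points $p_{34}$ and $p_{3x}$, $x\in X$, all equal one point $p$. So $\lambda_b(p)=0$ for $b\ne1,2$. We claim that also $\lambda_2(p)=0$.

If (A) holds for some triple $2,4,x$, then $p_{24}\in\Pi$. The observation with $a=4$ gives $p_{24}=p_{34}=p$.

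Otherwise (B) holds with $a=2$ for every $x\in X$. For a given $x$, both $\{3\}$ and $\{x\}$ are classes. The vectors $g_1,g_3,g_x$ positively span the plane, so $\{1\}$ is not a class. Hence the class of $1$ contains some $y\in X\setminus\{x\}$, and (B3) gives $p_{12}\in L_y$. Repeating the argument with $y$ in place of $x$ gives $p_{12}\in L_{y'}$ for some $y'\in X\setminus\{y\}$. Therefore $p_{12}=p_{yy'}=p$.

This proves the claim, and so $o=v_1$. But $p_{12}\in\Pi$ expresses $o$ as a convex combination of vertices other than $v_1$. This contradiction shows that $\Omega(M)=\varnothing$.

### 4.4. Proof of Theorem 1(b)

Adding a point just beyond a relative interior point of a facet increases the number of vertices by one, and changes the polytope arbitrarily little. For $d\ge3$, the result now follows from Section 4.3, Lemma 6 and Theorem 2.

For $d=2$, it likewise suffices to find a hexagon with $\Omega=\varnothing$. Take a triangle with vertices $v_i$, $i\in\mathbb Z/3$. Let $f_i$ be the affine function with values $0,2,1$ at $v_i,v_{i+1},v_{i+2}$. Cut the triangle by the three inequalities $f_i\ge\varepsilon$. As $\varepsilon\downarrow0$, the sets $T_e$ of the three new sides converge to the segments $[v_i,v_{i+1}]$. These segments have no common point, so $\Omega=\varnothing$ for small $\varepsilon$ by Theorem 3(b). ∎

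## 5. Universal bodies in any dimension

**Proof of Theorem 4.** By Theorem 2, $M$ is universal if and only if $\operatorname{int}M\subset\Omega(M)$. Since $\Omega(M)$ is closed, this implies $\partial M\subset\Omega(M)$.

Conversely, assume $\partial M\subset\Omega(M)$. Fix $o\in\operatorname{int}M$ and $x\in\partial M$. Let $C$ be the closed convex cone of inward affine fields tangent at $x$. Every boundary point is a zero of a nonzero field in $C$. Suppose that $o$ is not.

Put the centroid of $M$ at $0$. Let $\mathfrak g$ be the space of fields $V$ such that $V$ and $-V$ are both inward. Their flows map $M$ onto itself and fix the centroid, so these fields are linear. We have $C\cap(-C)=\mathfrak g$.

Choose $z_0\in\partial M$ with $o\in[0,z_0]$. A linear field vanishing at $z_0$ also vanishes at $o$, so $C\ne\mathfrak g$. Hence $C=\mathfrak g+\mathbb R_+B$, where $B$ is a compact convex base of the nonzero pointed cone $C\cap\mathfrak g^\perp$.

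By our supposition, the compact convex set $\{V(o):V\in B\}$ misses the subspace $\{V(o):V\in\mathfrak g\}$. So there is $\xi\ne0$ with
$$\langle\xi,V(o)\rangle=0\quad(V\in\mathfrak g),\qquad\langle\xi,V(o)\rangle>0\quad(V\in B).$$

Consider the convex cone of vectors $A^T\xi$, where $A$ is the linear part of a field in $C$. It does not contain $\xi$, because $e^{tA}$ is bounded for $t\ge0$. So it lies in a closed half-space. That is, there is $u\ne0$ with
$$\langle\xi,Au\rangle\le0\qquad\text{for all these }A.\tag{3}$$
The subspace $\Sigma=\{y:\langle\xi,V(y)\rangle=0\text{ for all }V\in\mathfrak g\}$ contains $o$. By (3) it also contains $u$. Choose $t>0$ with $z=o-tu\in\partial M$.

Call a point *free* if no nonzero field of $\mathfrak g$ vanishes there. Freeness is a maximal rank condition on a matrix that depends linearly on the point. Since $o$ is free, free points are dense in $\Sigma$. Freeness is also invariant under positive scaling. Hence there are free points $z'\in\partial M\cap\Sigma$ arbitrarily close to $z$. Choose one so close that $o'=z'+tu\in\Sigma$ satisfies $\langle\xi,V(o')\rangle>0$ for all $V\in B$.

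Take a nonzero field $V=V_0+sV_1$ vanishing at $z'$, with $V_0\in\mathfrak g$, $V_1\in B$ and $s\ge0$. Since $z'$ is free, $s>0$. Therefore $\langle\xi,V(o')\rangle>0$. But $V(o')=tAu$, where $A$ is the linear part of $V$. This contradicts (3). ∎

**Remark.** If $M$ is universal, then so is $M\times Q$ for every convex body $Q$: use fields of the form $(V,0)$. So universal bodies in $\mathbb R^d$ can have an arbitrary $(d-2)$-dimensional factor.

## 6. Universal bodies in the plane

We prove Theorem 5.

**Step 1: sides and corners.** Suppose a universal body has a side $e$. By Lemma 7, $M=T_e$, so $M$ is a polygon with at most four vertices. Applying this to every side shows that $M$ is a triangle or a parallelogram. Conversely, these polygons have $T_e=M$ for all $e$, so they are universal.

Suppose a universal body is strictly convex and has a corner $v$. Every chord from $v$ meets the interior. By Lemma 7, its length is at least the minimal width of $M$. This is impossible, since there are arbitrarily short such chords.

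We may therefore assume that $M$ is strictly convex with $C^1$ boundary.

**Step 2: the condition $z\in\Omega(M)$ for a boundary point $z$.** Use Euclidean coordinates $(s,y)$ with $z=0$ and $M\subset\{y\ge0\}$. Parametrize $\partial M\setminus\{z\}$ counterclockwise by the tangent angle $\theta\in(0,2\pi)$. The outer normal is $\nu=(\sin\theta,-\cos\theta)$.

The quantity $u=s/y$ decreases strictly from $+\infty$ to $-\infty$. Let $u^*$ be its value at $z^*$, where $\theta=\pi$. For $u\ne u^*$ define $\sigma(u)=\cot\theta$. This function is strictly increasing on each side of $u^*$.

The flow of an inward linear field preserves the tangent cone $\{y\ge0\}$. So the field has the form $V(s,y)=-(\alpha s+\beta y,\ cy)$. For a field of this form,
$$\langle\nu,V\rangle=-y\sin\theta\,\bigl(\alpha u+\beta-c\,\sigma(u)\bigr)\quad(\theta\ne\pi),\qquad\langle\nu,V\rangle=-cy\quad(\theta=\pi).$$
Thus inwardness requires $c\ge0$.

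The nonzero inward fields with $c=0$ are those with $\alpha u+\beta=\alpha(u-u^*)$ and $\alpha>0$. They are tangent exactly at $z$ and $z^*$.

A field with $c=1$ is inward if and only if
$$\alpha u+\beta\ge\sigma(u)\quad(u>u^*),\qquad\alpha u+\beta\le\sigma(u)\quad(u<u^*).$$
Call such a line *separating*. We conclude that $z\in\Omega(M)$ if and only if every point of the graph of $\sigma$ lies on a separating line. In particular, $z\in\Omega(M)$ implies:

$(\mathrm C_z)$ The function $\sigma$ is concave on $(u^*,\infty)$ and convex on $(-\infty,u^*)$.

**Step 3: $(\mathrm C_z)$ for all $z$ is equivalent to the condition of the theorem.** Let $t$ be arclength. At the boundary point $x$, the function $u(t)$ is $C^1$, with
$$\frac{du}{dt}=\frac{y\cos\theta-s\sin\theta}{y^2}=-\frac{\delta(z,x)}{\delta(x,z)^2}<0.$$

Assume $(\mathrm C_z)$ for all $z$. A strictly increasing concave or convex function on an open interval has finite positive one-sided derivatives. So $\theta(t)$ has finite positive one-sided derivatives $k_-,k_+$. Concavity gives $k_+\ge k_-$ when $0<\theta<\pi$. Convexity gives $k_+\le k_-$ when $\pi<\theta<2\pi$.

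Any $x$ can be placed on either arc by the choice of $z$, so $k_+=k_-$ everywhere. Hence each $\sigma$ is differentiable, and therefore $C^1$. This shows that $M$ is an oval.

For any oval, the chain rule gives
$$\sigma'(u)=\frac1{\Psi_z(x)}.$$
As $x$ moves from $z$ to $z^*$, the variable $u$ decreases on the first arc and increases on the second. So $(\mathrm C_z)$ says exactly that $\Psi_z$ is nonincreasing on both. Together with Theorem 4, this proves necessity in Theorem 5.

**Step 4: sufficiency.** Suppose an oval satisfies the monotonicity condition. On each open arc, $\log\rho$ differs from the monotone function $\log\Psi_z$ by a $C^1$ function. So $\rho$ is differentiable almost everywhere as a function of the tangent angle.

Choose $z$ at a point of differentiability. Near $\theta=0$, allowing negative $\theta$, write $\rho=\rho_0+\rho_1\theta+o(\theta)$. Integrating $(s,y)'=\rho(\cos\theta,\sin\theta)$ gives
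$$s=\rho_0\theta+\tfrac12\rho_1\theta^2+o(\theta^2),\qquad y=\tfrac12\rho_0\theta^2+\tfrac13\rho_1\theta^3+o(\theta^3).$$
Hence
$$u=\frac2\theta-\frac{\rho_1}{3\rho_0}+o(1),\qquad\sigma=\frac1\theta+o(1).$$
So the two branches of $\sigma$ have the common asymptote $\Lambda(u)=u/2+\rho_1/(6\rho_0)$ as $u\to\pm\infty$.

By $(\mathrm C_z)$, we have $\sigma\le\Lambda$ on the right branch, $\sigma\ge\Lambda$ on the left branch, and $\sigma'\ge\frac12$ on both. The tangent line at $u_0>u^*$ lies above the right branch by concavity. For $u\le u_0$ it lies below $\Lambda$, and hence below the left branch. So it is separating. The same argument applies to tangents of the left branch.

By Step 2, $z\in\Omega(M)$. Such points $z$ are dense in $\partial M$, so $\partial M\subset\Omega(M)$ by Lemma 6. Theorem 4 shows that $M$ is universal.

**Step 5: examples.** Measure $\theta\in[-\pi,\pi]$ from $z$. Then
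$$\delta(x,z)=\int_0^\theta\rho(t)\sin t\,dt=(1-\cos\theta)Y(\theta),$$
$$\delta(z,x)=\int_0^\theta\rho(t)\sin(\theta-t)\,dt=(1-\cos\theta)Q(\theta),$$
where
$$Y=\int_0^1\rho(\theta\tau)K(\theta,\tau)\,d\tau,\qquad Q=\int_0^1\rho(\theta\tau)K(\theta,1-\tau)\,d\tau,\qquad K(\theta,\tau)=\frac{\theta\sin(\theta\tau)}{1-\cos\theta}.$$
The kernel $K$ is smooth on $[-\pi,\pi]\times[0,1]$ and even in $\theta$. It has integral $1$ in $\tau$, and $K(0,\tau)=2\tau$. Consequently
$$Y(0)=Q(0)=\rho(0),\qquad Y'(0)=\tfrac23\rho'(0),\qquad Q'(0)=\tfrac13\rho'(0).$$

We have $\Psi_z=(1+\cos\theta)e^H$, where $H=\log(\rho Q/Y^2)$, and these formulas give $H'(0)=0$. If $\|\rho-1\|_{C^2}$ is small enough, then $|H''|\le\frac12$, uniformly in $z$. Hence $|H'(\theta)|\le|\theta|/2\le|\tan(\theta/2)|$. Since
$$(\log\Psi_z)'=-\tan(\theta/2)+H'(\theta),$$
the monotonicity condition holds.

In particular, discs are universal. Universality is affinely invariant, so all ellipses are universal. ∎

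## 7. An explicit system for an off-centre disc

Let $M$ be the unit disc centred at $(c,0)$, with $0<c<1$. Its boundary points are $x(\theta)=(c+\cos\theta,\sin\theta)$, with outer normals $\nu(\theta)=(\cos\theta,\sin\theta)$. For $\varphi\in[0,2\pi]$ put
$$S=\sin\varphi,\qquad a=1+c\cos\varphi,\qquad b=c+\cos\varphi,\qquad
A_\varphi=\begin{pmatrix}-cS^2&-(1-c^2)S\\ aS&-ca\end{pmatrix}.$$
Let $\mathcal A=\operatorname{conv}\{A_\varphi\}$. All traces are negative, so $0\notin\mathcal A$. The matrix $A_{\pi/2}$ has nonreal eigenvalues, so $\mathcal A$ is irreducible.

Direct expansion gives
$$\langle\nu(\theta),A_\varphi x(\theta)\rangle=-c\bigl(1-\cos(\theta-\varphi)\bigr)(a+b\cos\theta).$$
This is nonpositive, because $a>0$ and $a^2-b^2=(1-c^2)S^2\ge0$. Hence $M_t\subset M$.

We also have
$$A_\varphi x(\varphi)=(1+c\cos\varphi)\sin\varphi\;x'(\varphi).$$
Let $\varphi(t)$, $t\in\mathbb R$, solve $\dot\varphi=(1+c\cos\varphi)\sin\varphi$. For $0\le\lambda\le1$, the curve $\lambda x(\varphi(t))$ is then a trajectory that stays in $M$ for all real $t$. These curves cover $M$. Therefore $M_t=M$ for all $t\ge0$, and the disc is realizable.

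## References

[1] V. Yu. Protasov, *Eigensets and invariant sets of switching dynamical systems*, arXiv preprint, January 2026.

[2] E. C. Viscovini, *Existence of eigensets on bilinear control systems*, arXiv:2409.11194.

[3] G. Haddad, *Monotone trajectories of differential inclusions and functional differential inclusions with memory*, Israel J. Math. 39 (1981), 83–100.

[4] J.-P. Aubin and A. Cellina, *Differential Inclusions*, Springer, 1984.

[5] A. F. Filippov, *On certain questions in the theory of optimal control*, J. SIAM Control 1 (1962), 76–84.

[6] B. Grünbaum, *Convex Polytopes*, 2nd ed., Springer, 2003.
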